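\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Short Proof of the Unified Brascamp-Lieb\\ and Entropy Power Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Anantharam, Jog and Nair proved an entropy inequality that contains both the entropy power inequality (EPI) and the Brascamp-Lieb inequality (BLI). We give a short and elementary proof of it. We show that for every random vector $X$ with finite entropy and finite second moments there is one Gaussian vector $Z$ such that $h(Z)=h(X)$, and $h(AZ)\le h(AX)$ for all surjective linear maps $A$ at once. The vector $Z$ is obtained by adding Gaussian noise to $X$ at a rate equal to the inverse of the current Fisher information matrix. Subadditivity of entropy forces $Z$ to inherit the independent components of $X$, and the unified inequality follows. The argument uses no extremizers, tensorization, optimal transport or stochastic calculus.
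\end{abstract}

\section{Introduction}

Many sharp inequalities in information theory assert that some combination of differential entropies is extremized by Gaussians. The usual proofs study the particular combination at hand, by analyzing its maximizers or by deforming an arbitrary input into one of them. In this paper we instead replace the input by a Gaussian that is constructed from the input alone, before any inequality has been specified. This gives a short proof of the theorem of Anantharam, Jog and Nair \cite{AJN}, which unifies the two inequalities recalled below.

Throughout, logarithms are natural, ``entropy'' means differential entropy, and $[n]:=\{1,\dots,n\}$. We write $|K|$ for the determinant of $K$, $I$ for an identity matrix, and $\preceq$ for the positive semidefinite order.

\paragraph{Entropy power inequality:}
For independent $\real^n$-valued $X$ and $Y$, the EPI of Shannon \cite{Sha48} and Stam \cite{Sta59} is the bound
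\[
e^{2h(X+Y)/n}\ \ge\ e^{2h(X)/n}+e^{2h(Y)/n}.
\]
Zamir and Feder \cite{ZamFed93} extended it to linear images of a vector $X$ with independent scalar coordinates: $h(AX)$ cannot increase when each coordinate is replaced by a Gaussian of the same entropy.

\paragraph{Brascamp-Lieb inequality:}
In the entropic form due to Carlen and Cordero-Erausquin \cite{CarCor09}, the BLI \cite{BraLie76,Lie90} concerns the functional $h(X)-\sum_j c_jh(A_jX)$, where the $c_j$ are nonnegative and the $A_j$ are surjective linear maps. It says that restricting $X$ to be Gaussian does not change the supremum. The theorem of \cite{AJN} says the same about
\begin{equation}\label{eq: f}
f(X):=\sum_{i=1}^k d_i h(X_i)-\sum_{j=1}^m c_j h(A_jX),
\end{equation}
where $X=(X_1,\dots,X_k)$ ranges over vectors with independent blocks $X_i$.

\paragraph{Our contributions:}
We deduce this theorem (Theorem \ref{thm: unified}) from a statement that mentions neither coefficients nor independence (Theorem \ref{thm: comparison}): every $X$ can be replaced by a Gaussian with the same entropy, without increasing the entropy of any linear image. The Gaussian comes from the matrix differential equation
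\begin{equation}\label{eq: intro ode}
\dot\Sigma=J(X+G_\Sigma)^{-1},
\end{equation}
where $G_\Sigma$ is independent Gaussian noise with covariance $\Sigma$, and $J$ is the Fisher information matrix. Along \eqref{eq: intro ode}, the entropy of $X+G_\Sigma$ grows at rate exactly $1/2$ per dimension, and that of any linear image grows at rate at most $1/2$ per dimension. The rest is a passage to the limit. The only inputs are classical facts about Fisher information and Gaussian smoothing, all proved here, and Peano's existence theorem. To cover the second theorem of \cite{AJN} as well, we include a short proof of the criterion for the supremum of $f$ to be finite.

\paragraph{Related work:}
The proof in \cite{AJN} follows the doubling method of Geng and Nair \cite{GenNai14}. It shows that the concave envelope of a smoothed version of $f$ is subadditive, analyzes the equality case, constructs maximizers, and applies a characterization of the Gaussian law. The shortest earlier proof we know is that of Courtade \cite{Cou19}, which rests on Brenier's theorem and on regularity theory for the Monge-Amp\`ere equation.\footnote{One step in the proof of Lemma 1 of \cite{Cou19} uses $|Q^TSQ|^2=|Q^TS^2Q|$ for $S\succ0$ and $Q^TQ=I$. This fails for $S=\operatorname{diag}(1,3)$ and $Q=(1,1)^T/\sqrt2$. The step can be avoided by first changing coordinates so that the standard Gaussian is nearly extremal, and so we count the argument as a proof.} Courtade and Liu \cite{CouLiu21} obtain the theorem as a limit of forward-reverse Brascamp-Lieb inequalities. Aras, Courtade and Zhang \cite{ACZ} use the F\"ollmer drift to prove it for the special class of geometric data, and they determine the equality cases.

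The closest earlier statement to Theorem \ref{thm: comparison} is the Gaussian comparison of Aras and Courtade \cite[Theorem 1]{AraCou22}. It allows more general couplings than we do. However, its Gaussians are chosen after the $c_j$ and $A_j$ have been fixed, and its proof starts from the forward-reverse Brascamp-Lieb inequality. We have not found the version that is uniform in the maps in the literature.

The closest earlier method is the proof of the EPI by Stam \cite{Sta59} and Blachman \cite{Bla65}. The idea of letting noise variances solve a differential equation driven by the perturbed variables is theirs. Heat flow was brought to the BLI in \cite{CLL04,BCCT08}, and it has been combined with Fisher information inequalities in \cite{CarCor09,DePTre21}. In those arguments the shape of the noise is dictated by an extremal Gaussian, so data without extremizers need a separate treatment. What we add is the choice \eqref{eq: intro ode}, which makes no reference to the data, and the observation that independence can be recovered afterwards.

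\paragraph{Structure of the paper:}
Section \ref{section: prelim} fixes notation and Section \ref{section: main} states the results. The proof of the unified inequality is in Section \ref{section: proof}, with two routine analytic facts verified in Appendix \ref{section: appendix}. The remaining sections are not needed for it. Section \ref{section: finite} treats finiteness, Section \ref{section: special} works out an example, and Section \ref{section: end} concludes.

\section{Preliminaries and notation}\label{section: prelim}

If $X$ has a density $p$ and finite second moments, then $h(X):=-\int p\log p$ is well defined in $[-\infty,\infty)$. Entropy in dimension zero is taken to be $0$.

\begin{definition}
Let $\cP_n$ be the set of centered $\real^n$-valued random vectors with a density, finite second moments and finite entropy. For positive integers $\mathbf r=(r_1,\dots,r_k)$ with sum $n$, let $\cP(\mathbf r)$ be the set of $X=(X_1,\dots,X_k)$ with independent blocks $X_i\in\cP_{r_i}$. Let $\cP_g(\mathbf r)$ be the set of its Gaussian members.
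\end{definition}

In \cite{AJN}, finite entropy is expressed by the condition $\int p\log(1+p)<\infty$. The two conditions are equivalent when second moments are finite, so $\cP(\mathbf r)$ is the class used there.

\begin{definition}[BL-EPI datum \cite{AJN}]
A BL-EPI datum $(\mathbf A,\mathbf c,\mathbf r,\mathbf d)$ consists of $\mathbf r$ as above, surjective linear maps $A_j:\real^n\to\real^{n_j}$ and numbers $c_j\ge0$ for $j\in[m]$, and numbers $d_i\ge 0$ for $i\in[k]$. With $f$ as in \eqref{eq: f}, put
\[
M:=\sup_{X\in\cP(\mathbf r)}f(X),\qquad M_g:=\sup_{Z\in\cP_g(\mathbf r)}f(Z).
\]
A subspace of $\real^n$ has \emph{$\mathbf r$-product form} if it equals $V_1\times\dots\times V_k$ for subspaces $V_i\subseteq\real^{r_i}$.
\end{definition}

\begin{definition}
For $\Sigma\succ0$, let $G_\Sigma$ be a centered Gaussian vector with covariance $\Sigma$, independent of $X$, and let $\phi_\Sigma$ be its density. Then $Y=X+G_\Sigma$ has the smooth positive density $p(y)=\E\,\phi_\Sigma(y-X)$. Its \emph{score} and \emph{Fisher information matrix} are
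\[
\rho_Y:=(\nabla\log p)(Y),\qquad J(Y):=\E\,\rho_Y\rho_Y^T .
\]
\end{definition}

If $A$ is surjective, then $AY=AX+AG_\Sigma$ is of the same form, with noise covariance $A\Sigma A^T\succ0$. We use four textbook facts \cite{CovTho06}:
\begin{enumerate}
\item[(E1)] $h(G_\Sigma)=\frac12\log|2\pi e\Sigma|$, and $h(aV)=h(V)+\ell\log a$ for $\real^\ell$-valued $V$ and $a>0$.
\item[(E2)] Adding an independent vector does not decrease entropy.
\item[(E3)] Among vectors with a given covariance, the Gaussian has the largest entropy.
\item[(E4)] $h(V_1,\dots,V_k)\le\sum_ih(V_i)$. For finite entropies, equality holds if and only if the $V_i$ are independent.
\end{enumerate}

\section{Main results}\label{section: main}

Our goal is the following theorem, which is Theorem 3 of \cite{AJN}.

\begin{theorem}[Unified EPI and BLI]\label{thm: unified}
For every BL-EPI datum and every $X\in\cP(\mathbf r)$,
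\[
\sum_{i=1}^k d_ih(X_i)-\sum_{j=1}^m c_jh(A_jX)\le M_g.
\]
Equivalently, $M=M_g$.
\end{theorem}

We obtain it from a comparison in which no independence is assumed.

\begin{theorem}[One Gaussian for all linear maps]\label{thm: comparison}
For every $X\in\cP_n$ there is a Gaussian $Z\in\cP_n$ with $\Cov(Z)\preceq\Cov(X)$ such that
\[
h(Z)=h(X),\qquad\text{and}\qquad h(AZ)\le h(AX)\quad\text{for every surjective linear map $A$ on }\real^n.
\]
\end{theorem}

In particular each $h(AX)$ is finite, so $f$ is real-valued on $\cP(\mathbf r)$. The link between the two theorems is the following.

\begin{corollary}\label{cor: blocks}
If $X\in\cP(\mathbf r)$, then the vector $Z$ of Theorem \ref{thm: comparison} lies in $\cP_g(\mathbf r)$, and $h(Z_i)=h(X_i)$ for all $i\in[k]$.
\end{corollary}

We also reprove Theorem 4 of \cite{AJN}.

\begin{theorem}\label{thm: finite}
$M<\infty$ if and only if
\begin{align}
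\sum_{i=1}^k d_i\dim(V_i)&\le\sum_{j=1}^m c_j\dim(A_jV)\quad\text{for all $V$ of $\mathbf r$-product form, and}\label{eq: dim}\\
\sum_{i=1}^k d_ir_i&=\sum_{j=1}^m c_jn_j.\label{eq: scale}
\end{align}
\end{theorem}

The classical inequalities can be read off directly.

\paragraph{Entropy power inequality:}
Apply Corollary \ref{cor: blocks} to an independent pair $(X,Y)$ of vectors in $\cP_n$, and let $K_1,K_2$ be the covariances of the two Gaussian blocks. Taking $A=[I\ \ I]$ and using Minkowski's determinant inequality,
\[
e^{2h(X+Y)/n}\ge 2\pi e|K_1+K_2|^{1/n}\ge 2\pi e\big(|K_1|^{1/n}+|K_2|^{1/n}\big)=e^{2h(X)/n}+e^{2h(Y)/n}.
\]

\paragraph{Brascamp-Lieb inequality:}
This is Theorem \ref{thm: unified} with $k=1$ and $d_1=1$.

\paragraph{Zamir and Feder's inequality:}
This is Theorem \ref{thm: comparison} together with Corollary \ref{cor: blocks} when all $r_i=1$.

\section{Proof of Theorem \ref{thm: unified}}\label{section: proof}

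The proof has three parts.
\begin{itemize}
\item \textbf{Fisher information:} We recall how $J$ controls the growth of entropy under Gaussian noise, and how it behaves under linear maps.
\item \textbf{The flow:} We solve \eqref{eq: intro ode} and rescale by $e^{-t/2}$. The rescaled vector has constant entropy, its linear images have nonincreasing entropy, and it becomes Gaussian as $t\to\infty$. This gives Theorem \ref{thm: comparison}.
\item \textbf{Independence:} We apply Theorem \ref{thm: comparison} to the coordinate projections.
\end{itemize}

\subsection{Fisher information}

Both lemmas in this subsection are classical; see \cite{Rio11} for a survey. The first consists of the Cram\'er-Rao bound and two cases of data processing for Fisher information \cite{Sta59,Zam98}.

\begin{lemma}\label{lemma: fisher}
Let $X$ be centered with finite covariance $C$, let $\Sigma\succ0$, and put $Y=X+G_\Sigma$. Then
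\begin{enumerate}
\item[(a)] $J(Y)$ is invertible and $\Sigma\preceq J(Y)^{-1}\preceq\Sigma+C$;
\item[(b)] $A^TJ(AY)A\preceq J(Y)$ for every surjective linear map $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=G_\Sigma$. Differentiating $p(y)=\E\,\phi_\Sigma(y-X)$ and using Bayes' rule gives
\begin{equation}\label{eq: score}
\rho_Y=-\Sigma^{-1}\E[G\mid Y].
\end{equation}

(a) By \eqref{eq: score} and Jensen's inequality, $J(Y)\preceq\Sigma^{-1}$. Also $\E\,\rho_YY^T=-\Sigma^{-1}\E\,GY^T=-I$. Hence the second moment matrix of $\rho_Y+(\Sigma+C)^{-1}Y$ equals $J(Y)-(\Sigma+C)^{-1}$, which is therefore positive semidefinite. Now take inverses.

(b) Since $X$ is independent of $G$, Gaussian regression gives $\E[G\mid AG,X]=\Sigma A^T(A\Sigma A^T)^{-1}AG$. By the tower property and \eqref{eq: score}, applied to both $Y$ and $AY$,
\[
\E[\rho_Y\mid AY]=-\Sigma^{-1}\E[G\mid AY]=-A^T(A\Sigma A^T)^{-1}\E[AG\mid AY]=A^T\rho_{AY}.
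\]
Jensen's inequality finishes the proof.
\end{proof}

The second lemma consists of de Bruijn's identity in matrix form \cite{Sta59,PalVer06} and the semicontinuity of entropy under vanishing noise \cite{CarSof91}. It is verified in Appendix \ref{section: appendix}.

\begin{lemma}\label{lemma: smoothing}
Let $X$ have finite second moments.
\begin{enumerate}
\item[(a)] $J(X+G_\Sigma)$ is continuous in $\Sigma\succ0$, and along any $C^1$ curve $\Sigma(t)\succ0$,
\[
\frac{d}{dt}h(X+G_{\Sigma(t)})=\frac12\tr\big(J(X+G_{\Sigma(t)})\,\dot\Sigma(t)\big).
\]
\item[(b)] If $X$ has a density and $\Sigma\succ0$, then $\limsup_{\delta\downarrow0}h(X+G_{\delta\Sigma})\le h(X)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm: comparison}}

We use Peano's theorem in the following form \cite[Chapter II]{Har02}. For a continuous vector field on an open subset of a Euclidean space, each initial point has a $C^1$ solution on some interval $[0,T)$ such that either $T=\infty$ or the solution leaves every compact subset of the open set.

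Let $C=\Cov(X)$ and fix $\delta>0$.

\paragraph{Step 1: The flow.}
By Lemmas \ref{lemma: fisher}(a) and \ref{lemma: smoothing}(a), Peano's theorem applies on the cone of positive definite matrices to
\[
\dot\Sigma(t)=J(Y_t)^{-1},\qquad Y_t:=X+G_{\Sigma(t)},\qquad \Sigma(0)=\delta I.
\]
Put $S(t):=e^{-t}\Sigma(t)$. Then $\dot S=e^{-t}\big(J(Y_t)^{-1}-\Sigma(t)\big)$, so Lemma \ref{lemma: fisher}(a) gives
\[
0\preceq\dot S(t)\preceq e^{-t}C,\qquad\text{and hence}\qquad \delta I\preceq S(t)\preceq\delta I+C.
\]
Thus $\Sigma(t)$ stays in a compact subset of the cone on bounded time intervals, and $T=\infty$. Since $\dot S$ is integrable, $S(t)$ converges as $t\to\infty$ to a matrix $K_\delta$ with $\delta I\preceq K_\delta\preceq\delta I+C$.

\paragraph{Step 2: Monotonicity.}
Let $A:\real^n\to\real^\ell$ be surjective. By Lemma \ref{lemma: smoothing}(a), applied to $AX$ and the curve $A\Sigma(t)A^T$,
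\[
\frac{d}{dt}h(AY_t)=\frac12\tr\big(J(AY_t)\,AJ(Y_t)^{-1}A^T\big)=\frac12\tr B_t,
\]
where
\[
B_t:=J(Y_t)^{-1/2}A^TJ(AY_t)A\,J(Y_t)^{-1/2}.
\]
The matrix $B_t$ has rank at most $\ell$, and $0\preceq B_t\preceq I$ by Lemma \ref{lemma: fisher}(b). So $\tr B_t\le\ell$, with equality when $A=I$. Consequently
\[
h(e^{-t/2}AY_t)=h(AY_t)-\frac{\ell t}{2}
\]
is nonincreasing in $t$, and it is constant when $A=I$.

\paragraph{Step 3: The limit $t\to\infty$.}
The vector $e^{-t/2}Y_t$ has the law of $e^{-t/2}X+G_{S(t)}$. By (E2) and (E3),
\[
h(AG_{S(t)})\le h(e^{-t/2}AY_t)\le h(AG_{S(t)+e^{-t}C}).
\]
Both outer terms tend to $h(AG_{K_\delta})$. Comparing $t=\infty$ with $t=0$ in Step 2, we get
\begin{equation}\label{eq: delta}
h(AG_{K_\delta})\le h(AX+AG_{\delta I}),\qquad h(G_{K_\delta})=h(X+G_{\delta I})\ge h(X).
\end{equation}

\paragraph{Step 4: The limit $\delta\to0$.}
The matrices $K_\delta$ do not depend on $A$, and $0\preceq K_\delta\preceq\delta I+C$. Choose a sequence $\delta\downarrow0$ along which they converge to some $K\preceq C$. The second part of \eqref{eq: delta} gives $|2\pi eK|\ge e^{2h(X)}>0$. So $K\succ0$, and $Z:=G_K$ satisfies $h(Z)\ge h(X)$. For surjective $A$ the vector $AX$ has a density, so the first part of \eqref{eq: delta} and Lemma \ref{lemma: smoothing}(b) give $h(AZ)\le h(AX)$. The case $A=I$ then shows that $h(Z)=h(X)$. \qed

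\subsection{Proof of Corollary \ref{cor: blocks} and Theorem \ref{thm: unified}}

Let $X\in\cP(\mathbf r)$. Then $h(X)=\sum_ih(X_i)$ is finite, so Theorem \ref{thm: comparison} provides a Gaussian $Z=(Z_1,\dots,Z_k)$. Taking $A$ to be the projection onto the $i$-th block gives $h(Z_i)\le h(X_i)$. Therefore
\[
h(Z)\le\sum_{i=1}^kh(Z_i)\le\sum_{i=1}^kh(X_i)=h(X)=h(Z),
\]
and equality holds throughout. So $h(Z_i)=h(X_i)$ for every $i$, and the $Z_i$ are independent by (E4). This is Corollary \ref{cor: blocks}. Since $h(A_jZ)\le h(A_jX)$ and $c_j\ge0$, we conclude that
\[
f(X)\le f(Z)\le M_g,
\]
which is Theorem \ref{thm: unified}. \qed

\begin{remark}
The inequality is extended in \cite{AJN} to centered vectors with independent blocks and finite second moments whose entropies may equal $-\infty$. There $f(X)$ is replaced by the upper limit, as $\delta\downarrow0$, of $\sum_id_ih(\tilde X_i)-\sum_jc_jh(A_j\tilde X+\sqrt\delta N_j)$, where $\tilde X=X+G_{\delta I}$ and the $N_j$ are independent standard Gaussians. This case is covered too: $\tilde X\in\cP(\mathbf r)$, so by (E2) the expression is at most $f(\tilde X)\le M_g$.
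\end{remark}

\begin{remark}
Because $\Cov(Z)\preceq\Cov(X)$, Gaussians remain optimal under any constraint $\Cov(X)\preceq\Sigma$. Also, if $X$ attains $M$ then so does $Z$. This recovers the result of \cite{ACZ} that extremizability implies Gaussian extremizability.
\end{remark}

\section{Conditions for $M<\infty$}\label{section: finite}

For $K=\operatorname{diag}(K_1,\dots,K_k)\succ0$ with blocks of sizes $r_i$, put
\[
g(K):=\sum_{i=1}^kd_i\log|K_i|-\sum_{j=1}^mc_j\log|A_jKA_j^T|.
\]
The difference $2f(G_K)-g(K)$ does not depend on $K$. By Theorem \ref{thm: unified}, $M<\infty$ if and only if $g$ is bounded above. Theorem \ref{thm: finite} thus follows from the next two claims. The first is argued as in \cite{AJN}. The second adapts to blocks the greedy choice of bases of Bennett, Carbery, Christ and Tao \cite[Section 5]{BCCT08}, and it replaces the double induction in \cite{AJN}.

\begin{claim}
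If $g$ is bounded above, then \eqref{eq: dim} and \eqref{eq: scale} hold.
\end{claim}

\begin{proof}
We have $g(\lambda I)=g(I)+(\sum_id_ir_i-\sum_jc_jn_j)\log\lambda$ for all $\lambda>0$, which forces \eqref{eq: scale}. Let $\Pi$ be the orthogonal projection onto an $\mathbf r$-product form subspace $V$. Then $\Pi$ is block diagonal and $A_j\Pi A_j^T$ has rank $\dim(A_jV)$. So, as $\lambda\to\infty$,
\[
g(I+\lambda\Pi)=\Big(\sum_id_i\dim(V_i)-\sum_jc_j\dim(A_jV)\Big)\log\lambda+O(1),
\]
which forces \eqref{eq: dim}.
\end{proof}

\begin{claim}
If \eqref{eq: dim} and \eqref{eq: scale} hold, then $g$ is bounded above.
\end{claim}

\begin{proof}
Suppose that $g(K)\to\infty$ along a sequence of matrices $K$. Diagonalize each $K$ block by block, and write $K=\sum_{s=1}^n\lambda_se_se_s^T$. Here $\lambda_1\ge\dots\ge\lambda_n>0$, the $e_s$ are orthonormal, and $e_s$ lies in block $i(s)$. After passing to a subsequence, the labels $i(s)$ are fixed and each $e_s$ converges to some $e_s^*$. The subspaces $V^s:=\operatorname{span}(e_1^*,\dots,e_s^*)$, with $V^0:=\{0\}$, have $\mathbf r$-product form.

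Let $L_j:=\{s\in[n]:A_jV^s\ne A_jV^{s-1}\}$. Then $L_j\cap[s]$ has $\dim(A_jV^s)$ elements, and $(A_je_s^*)_{s\in L_j}$ is a basis of $\real^{n_j}$. Keeping only the terms with $s\in L_j$ in $A_jKA_j^T=\sum_s\lambda_s(A_je_s)(A_je_s)^T$ gives
\[
|A_jKA_j^T|\ge\det\big((A_je_s)_{s\in L_j}\big)^2\prod_{s\in L_j}\lambda_s,
\]
and the squared determinant tends to a positive limit. Hence, far enough along the sequence,
\[
g(K)\le\sum_{s=1}^na_s\log\lambda_s+O(1),\qquad a_s:=d_{i(s)}-\sum_{j:\,s\in L_j}c_j.
\]
The partial sum $b_s:=a_1+\dots+a_s$ equals $\sum_id_i\dim(V^s_i)-\sum_jc_j\dim(A_jV^s)$. So $b_s\le0$ by \eqref{eq: dim}, and $b_n=0$ by \eqref{eq: scale}. Summation by parts gives
\[
\sum_{s=1}^na_s\log\lambda_s=\sum_{s=1}^{n-1}b_s\log\frac{\lambda_s}{\lambda_{s+1}}\le0,
\]
which contradicts $g(K)\to\infty$.
\end{proof}

\section{A special case}\label{section: special}

Let $(X_1,X_2)\in\cP_2$ be independent of $Y\in\cP_1$. In \cite[Section 6]{AJN}, a family of lower bounds on $h(X_1+Y,X_2+Y)$ is found by optimizing over Gaussians for each choice of coefficients. With Theorem \ref{thm: comparison} this entropy can be bounded without choosing coefficients.

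\begin{claim}
With $\iota:=I(X_1;X_2)$ denoting mutual information,
\[
e^{2h(X_1+Y,\,X_2+Y)}\ge e^{2h(X_1,X_2)}+2e^{2h(Y)+h(X_1)+h(X_2)}\Big(1-\sqrt{1-e^{-2\iota}}\Big).
\]
\end{claim}

\begin{proof}
Apply Corollary \ref{cor: blocks} to $(X_1,X_2,Y)$ with $\mathbf r=(2,1)$. Write the two blocks of $2\pi e\Cov(Z)$ as $\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$ and $v$. Then $\Delta:=ab-c^2=e^{2h(X_1,X_2)}$ and $v=e^{2h(Y)}$. Theorem \ref{thm: comparison}, applied to the first two coordinates separately, gives $ab\le e^{2h(X_1)+2h(X_2)}=\Delta e^{2\iota}$. Applied to the map $(x_1,x_2,y)\mapsto(x_1+y,x_2+y)$, it gives
\[
e^{2h(X_1+Y,\,X_2+Y)}\ge\Delta+v(a+b-2c)\ge\Delta+2v\big(\sqrt{ab}-\sqrt{ab-\Delta}\big).
\]
The last expression is decreasing in $ab$, so we may replace $ab$ by its upper bound.
\end{proof}

\section{Conclusion}\label{section: end}

The unified inequality holds because a single Gaussian matches the entropy of $X$ while doing no worse in any linear image, and one differential equation produces that Gaussian. We have not studied equality cases, for which see \cite{ACZ}. It would be interesting to recover them from the condition that $\tr B_t=\ell$ along the flow. Another question is whether a similar flow yields the comparisons of \cite{AraCou22} for dependent couplings.

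\begin{thebibliography}{99}

\bibitem{AJN} V.~Anantharam, V.~Jog, and C.~Nair. Unifying the Brascamp-Lieb inequality and the entropy power inequality. arXiv:1901.06619.

\bibitem{Sha48} C.~E. Shannon. A mathematical theory of communication. \emph{Bell System Technical Journal}, 27:379--423, 623--656, 1948.

\bibitem{Sta59} A.~J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control}, 2:101--112, 1959.

\bibitem{ZamFed93} R.~Zamir and M.~Feder. A generalization of the entropy power inequality with applications. \emph{IEEE Transactions on Information Theory}, 39:1723--1728, 1993.

\bibitem{CarCor09} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities. \emph{Geometric and Functional Analysis}, 19:373--405, 2009.

\bibitem{BraLie76} H.~J. Brascamp and E.~H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Advances in Mathematics}, 20:151--173, 1976.

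\bibitem{Lie90} E.~H. Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Inventiones Mathematicae}, 102:179--208, 1990.

\bibitem{GenNai14} Y.~Geng and C.~Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Transactions on Information Theory}, 60:2087--2104, 2014.

\bibitem{Cou19} T.~A. Courtade. Transportation proof of an inequality by Anantharam, Jog and Nair. arXiv:1901.10893, 2019.

\bibitem{CouLiu21} T.~A. Courtade and J.~Liu. Euclidean forward-reverse Brascamp-Lieb inequalities: finiteness, structure, and extremals. \emph{Journal of Geometric Analysis}, 31:3300--3350, 2021.

\bibitem{ACZ} E.~Aras, T.~A. Courtade, and A.~Zhang. Equality cases in the Anantharam-Jog-Nair inequality. arXiv:2206.11809, 2022.

\bibitem{AraCou22} E.~Aras and T.~A. Courtade. Entropy inequalities and Gaussian comparisons. arXiv:2206.14182, 2022.

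\bibitem{Bla65} N.~M. Blachman. The convolution inequality for entropy powers. \emph{IEEE Transactions on Information Theory}, 11:267--271, 1965.

\bibitem{CLL04} E.~A. Carlen, E.~H. Lieb, and M.~Loss. A sharp analog of Young's inequality on $S^N$ and related entropy inequalities. \emph{Journal of Geometric Analysis}, 14:487--520, 2004.

\bibitem{BCCT08} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao. The Brascamp-Lieb inequalities: finiteness, structure and extremals. \emph{Geometric and Functional Analysis}, 17:1343--1415, 2008.

\bibitem{DePTre21} G.~De~Palma and D.~Trevisan. The generalized strong subadditivity of the von Neumann entropy for bosonic quantum systems. arXiv:2105.05627, 2021.

\bibitem{CovTho06} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{Rio11} O.~Rioul. Information theoretic proofs of entropy power inequalities. \emph{IEEE Transactions on Information Theory}, 57:33--55, 2011.

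\bibitem{Zam98} R.~Zamir. A proof of the Fisher information inequality via a data processing argument. \emph{IEEE Transactions on Information Theory}, 44:1246--1250, 1998.

\bibitem{PalVer06} D.~P. Palomar and S.~Verd\'u. Gradient of mutual information in linear vector Gaussian channels. \emph{IEEE Transactions on Information Theory}, 52:141--154, 2006.

\bibitem{CarSof91} E.~A. Carlen and A.~Soffer. Entropy production by block variable summation and central limit theorems. \emph{Communications in Mathematical Physics}, 140:339--371, 1991.

\bibitem{Har02} P.~Hartman. \emph{Ordinary Differential Equations}. SIAM, second edition, 2002.

\end{thebibliography}

\appendix
\section{Supporting results for Theorem \ref{thm: unified}}\label{section: appendix}

\begin{proof}[Proof of Lemma \ref{lemma: smoothing}(a)]
Let $\Sigma$ range over a compact set of positive definite matrices, all satisfying $\Sigma\preceq bI$. Let $\kappa$ denote constants that depend only on this set and on the law of $X$. The function $\phi_\Sigma$, its first two derivatives, and $\|\nabla\phi_\Sigma\|^2/\phi_\Sigma$ are all bounded by $\kappa(1+\|x\|^2)e^{-\|x\|^2/(2b)}$, and hence by $\kappa\phi_{2bI}$. Average over $X$, using the Cauchy-Schwarz inequality for the last of these. The density $p$ of $X+G_\Sigma$ then satisfies
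\[
p,\quad\|\nabla p\|,\quad\|\nabla^2p\|,\quad\|\nabla p\|^2/p\quad\le\quad\kappa q,
\]
where $q$ is the density of $X+G_{2bI}$. Moreover $|\log p(y)|\le\kappa(1+\|y\|^2)$, because $p\le\sup\phi_\Sigma$ and, by Jensen's inequality, $\log p(y)\ge\E\log\phi_\Sigma(y-X)$. So every integrand below is dominated by the integrable function $\kappa(1+\|y\|^2)q(y)$.

Dominated convergence shows that $J=\int\nabla p\,\nabla p^T/p$ is continuous in $\Sigma$. Taking Fourier transforms shows that $\partial_t\phi_{\Sigma(t)}=\frac12\tr(\dot\Sigma\,\nabla^2\phi_{\Sigma(t)})$, so $p$ satisfies the same equation. Differentiating under the integral and integrating by parts,
\[
\frac{d}{dt}h(X+G_{\Sigma(t)})=-\frac12\int(1+\log p)\tr(\dot\Sigma\,\nabla^2p)=\frac12\int\frac{\nabla p^T\dot\Sigma\,\nabla p}{p}=\frac12\tr(J\dot\Sigma).
\]
There is no boundary term, since $(1+\log p)\nabla p$ and its first derivatives are integrable.
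\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: smoothing}(b)]
Let $p_0$ be the density of $X$, with values in $\real^n$, and let $p_\delta=p_0*\phi_{\delta\Sigma}$ for $\delta>0$. Then $p_\delta\to p_0$ in $L^1$. Choose a sequence $\delta\downarrow0$ that realizes the upper limit and along which $p_\delta\to p_0$ almost everywhere. For each $\delta\ge0$, the function $p_\delta\log(p_\delta/\phi_I)-p_\delta+\phi_I$ is nonnegative, and its integral is
\[
-h(X+G_{\delta\Sigma})+\frac12\big(\E\|X\|^2+\delta\tr\Sigma\big)+\frac n2\log(2\pi),
\]
where $G_0:=0$. Fatou's lemma gives $-h(X)\le\liminf\big(-h(X+G_{\delta\Sigma})\big)$ along the sequence, which is the assertion.
\end{proof}

\end{document}
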